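\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ran}{\operatorname{Ran}}

\title{Absolute continuity of the density of states\\
of Euclidean random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the limiting eigenvalue distribution of a Euclidean random
matrix built on a Poisson process is absolutely continuous, in every
dimension and at every density, for a class of analytic kernels that
contains the Gaussian kernel and, in dimension at least two, the
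exponential kernel. We also prove simplicity of the singular spectrum,
localization results on the line and at low density, and a Wegner
estimate for the associated Markov matrices. The main argument averages
over the position of a single point and requires no monotonicity.
\end{abstract}

\section{Introduction}

Euclidean random matrices are matrices of the form
\begin{equation}\label{A}
A(\omega)=\bigl(f(x-y)\bigr)_{x,y\in\omega},
\end{equation}
where $f$ is a fixed even function and $\omega$ is a random set of
points in $\R^d$. They were introduced in this generality in \cite{MPZ},
together with their Markov counterparts
\begin{equation}\label{L}
(\cL(\omega)u)(x)=\sum_{y\in\omega}f(x-y)\bigl(u(x)-u(y)\bigr),
\qquad x\in\omega .
\end{equation}
They describe systems whose disorder is purely positional, such as
impurity bands and hopping in amorphous media; cf.\ \cite{Lif,AOI} and
the survey \cite{GS}.

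When the volume grows and the density of points stays fixed, the
eigenvalue distribution converges to a measure $\mu$, called the density
of states. This was proved for compactly supported kernels in \cite{Bor},
where the moments of $\mu$ and its high-density asymptotics are
computed. Approximate formulas for a density of $\mu$ are
derived in \cite{MPZ,GS}. However, to our knowledge it has remained open,
even for the Gaussian kernel, whether $\mu$ has a density at all, or
whether it is free of atoms. For that kernel the spectra reported in
\cite{GS} show a persistent narrow peak at $f(0)$.

For random Schr\"odinger operators, regularity of the density of states
is usually obtained by averaging over a random parameter on which the
operator depends monotonically; cf.\ \cite{Weg,SW}. The same principle
gives a density for random Toeplitz matrices \cite{SV}. No such parameter
is available in \eqref{A}. The diagonal is deterministic, and moving one
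point is a perturbation with one positive and one negative eigenvalue.
For percolation graphs, which also lack such a parameter, the methods of
\cite{BSV} give the existence of a continuous part.

In this paper we prove that $\mu$ is absolutely continuous for analytic
kernels whose Fourier transform is a.e.\ nonzero, with no restriction on
the dimension or on the density. Our basic tool is the Mecke identity
\begin{equation}\label{mecke}
\E\Bigl[\sum_{x\in\omega}h(\omega,x)\Bigr]
=\gamma\int_{\R^d}\E\bigl[h(\omega\cup\{x\},x)\bigr]\,dx
\end{equation}
for a Poisson process of intensity $\gamma$; cf.\ \cite{Mec,LP}. It
allows us to treat any point of $\omega$ as an added point whose position
can be averaged.

In the absence of monotonicity, such averaging only shows that spectrum
carried by a Lebesgue null set has zero velocity when the point moves.
We prove that the singular spectrum is simple, and this turns the
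vanishing of all velocities into the linear system
\begin{equation}\label{system}
\sum_{y\in\omega\setminus\{x\}}\partial_1f(x-y)\,u(y)=0,
\qquad x\in\omega,
\end{equation}
for every vector $u$ in the corresponding spectral subspace. A second
application of \eqref{mecke} shows that \eqref{system} has no nonzero
square-summable solution.

The same argument yields a criterion for pure point spectrum in the
spirit of \cite{SW}. We apply it on the line at all energies, and in
higher dimensions at low density, outside a small set of energies. For
Schr\"odinger operators with Poisson potentials, localization near the
bottom of the spectrum is due to \cite{GHK}.

We proceed as follows. The results are stated in Section~\ref{s2} and
illustrated in Section~\ref{s3}. In Section~\ref{s4} we construct the
infinite matrices and study the system \eqref{system}. Absolute
continuity is proved in Section~\ref{s5}, and localization in
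Section~\ref{s6}. The Markov matrices \eqref{L} are treated in
Section~\ref{s7}.

\section{Main results}\label{s2}

Let $\omega$ be a Poisson process on $\R^d$, $d\ge1$, with intensity
$\gamma>0$, viewed as a locally finite set. We write $|U|$ for the
Lebesgue measure of $U$, and $(\delta_x)_{x\in\omega}$ for the canonical
basis of $\ell^2(\omega)$. The matrix \eqref{A} will be considered under
the following condition.

\medskip\noindent
\textbf{(A)} The function $f:\R^d\to\R$ is even, continuous, and real
analytic on $\R^d\setminus\{0\}$ (on $\R$ if $d=1$). Moreover
$f,\partial_1f\in L^2(\R^d)$, and for some $r>0$,
\begin{equation}\label{an}
\sum_{\beta\in\mathbb N^d}\frac{r^{|\beta|}}{\beta!}
\|\partial^\beta f\|_{L^2(\{|x|>1\})}<\infty .
\end{equation}

\noindent
For the Markov matrix \eqref{L} no analyticity is needed, and we assume
instead:

\medskip\noindent
\textbf{(M)} The function $f:\R^d\to(0,\infty)$ is even, Lipschitz,
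integrable, of class $C^1$ on $\R^d\setminus\{0\}$, and
\[
\kappa(r):=\inf_{|x|\ge r}\frac{-x\cdot\nabla f(x)}{f(x)}>0,\qquad r>0 .
\]

Let $M=A$ under (A), or $M=\cL$ under (M). By Lemma~\ref{sa} below,
$M(\omega)$ is a.s.\ a self-adjoint operator on $\ell^2(\omega)$. Its
density of states is the probability measure
\[
\mu_M(U)=\E\bigl[\langle\delta_0,
\one_U(M(\omega\cup\{0\}))\delta_0\rangle\bigr],
\qquad U\in\mathcal B(\R).
\]
As checked in Section~\ref{s4}, for bounded continuous $\varphi$ and
centered balls $\Lambda$ we have
\begin{equation}\label{limit}
\lim_{\Lambda\uparrow\R^d}\frac1{\gamma|\Lambda|}
\E\bigl[\tr\varphi(M(\omega\cap\Lambda))\bigr]=\int_\R\varphi\,d\mu_M .
\end{equation}
The following theorem is our main result. It is proved at the end of
Section~\ref{s5}.

\begin{theorem}\label{main}
Assume {\rm(A)}, and let $\gamma>0$.
\begin{enumerate}
\item[(i)] The measure $\mu_A$ is absolutely continuous on
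$\R\setminus\{0\}$. If the Fourier transform $\hat f$ is a.e.\ nonzero,
then $\mu_A$ is absolutely continuous on $\R$.
\item[(ii)] Almost surely, the singular spectrum of $A(\omega)$ in
$\R\setminus\{0\}$ has multiplicity at most one.
\end{enumerate}
\end{theorem}

Theorem~\ref{main} concerns the averaged spectral measure, and the
operator itself may have pure point spectrum. The next result is proved
in Section~\ref{s6}.

\begin{theorem}\label{loc}
Assume {\rm(A)}, $f\not\equiv0$, and $|f(x)|\le Ce^{-m|x|}$ for some
$C,m>0$.
\begin{enumerate}
\item[(i)] If $d=1$ and $\gamma\le m/5$, then $A(\omega)$ has a.s.\
simple pure point spectrum.
\item[(ii)] Let $d\ge2$ and $q\ge1$. For all sufficiently small
$\gamma$ there is a deterministic Borel set $J\subset\R$ with
\[
|\R\setminus J|\le\gamma^q\quad\text{and}\quad\mu_A(J)>0,
\]
on which the spectrum of $A(\omega)$ is a.s.\ simple and pure point.
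\end{enumerate}
\end{theorem}

We do not determine the spectral type on the exceptional set
$\R\setminus J$. For Markov matrices we obtain a quantitative estimate
in finite volume, proved in Section~\ref{s7}.

\begin{prop}\label{wegner}
Assume {\rm(M)}. For every centered ball $\Lambda$, all $\lambda,r>0$,
and every open set $U\subset(\lambda,\infty)$ of finite measure,
\begin{equation}\label{weg}
\frac{\E[\tr\one_U(\cL(\omega\cap\Lambda))]}{\gamma|\Lambda|}
\le\frac{d\gamma}{\lambda\kappa(r)}\int_{\R^d}\min\bigl(|U|,2f(x)\bigr)dx
+\frac\gamma2|B(0,r)| .
\end{equation}
\end{prop}

\begin{corollary}\label{markov}
Under {\rm(M)} the measure $\mu_\cL$ is absolutely continuous for all
$\gamma>0$.
\end{corollary}

\begin{proof}
Since $U$ is open, \eqref{limit} shows that $\mu_\cL(U)$ is bounded by
the right-hand side of \eqref{weg}. We cover a null subset of
$(\lambda,\infty)$ by open sets $U$, and let $|U|\to0$ and then
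$r\to0$. This gives absolute continuity on $(0,\infty)$.

As $\cL\ge0$, it remains to check that $\ker\cL=\{0\}$. Let $\cL u=0$.
By Lemma~\ref{sa} there are finitely supported $u_n\to u$ with
$\cL u_n\to0$. Hence
$f(x-y)|u_n(x)-u_n(y)|^2\le\langle u_n,\cL u_n\rangle\to0$ for all
$x,y\in\omega$. Thus $u$ is constant, and therefore zero.
\end{proof}

\section{Examples}\label{s3}

Consider first $f(x)=e^{-|x|^\alpha}$, where $\alpha>0$ and $d\ge2$, or
$\alpha=2$ and $d\ge1$. For small $r_0$ and all $|x|>1$, the function
$f$ extends holomorphically to the polydisc of center $x$ and radius
$r_0$, where it is bounded by $e^{-|x|^\alpha/2}$. Cauchy's estimates
give \eqref{an} for $r<r_0$, and the other requirements in (A) are
immediate. For $\alpha\le2$ we have $\hat f>0$, since $f$ is a mixture
of Gaussian functions. For $\alpha>2$ the function $\hat f$ is analytic,
hence a.e.\ nonzero. Thus $\mu_A$ has a density in all these cases, and
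the same argument applies to $f(x)=(1+|x|^2)^{-a}$ with $a>d/4$.

In particular, the peak observed for the Gaussian kernel carries no
singular mass. For this kernel $m$ can be taken arbitrarily large, so
Theorem~\ref{loc}(i) gives localization on the line at every density.

When $\alpha\ge1$ the kernel $e^{-|x|^\alpha}$ satisfies (M) in every
dimension, with $\kappa(r)=\alpha r^\alpha$. The case $\alpha=1$ is the
hopping model of \cite{AOI}. Optimizing \eqref{weg} in $r$ yields
\[
\mu_\cL(U)\le C_{d,\alpha,\gamma}
\Bigl(\frac{|U|}{\lambda}\log^{d/\alpha}\frac1{|U|}\Bigr)^{d/(d+\alpha)}
\]
for open sets $U\subset(\lambda,\infty)$ with $|U|\le1/2$.

Finally, analyticity cannot be replaced by smoothness in
Theorem~\ref{main}. If $f$ is smooth with compact support and
$f(0)\ne0$, then isolated points produce an atom of $\mu_A$ at $f(0)$.

\section{Covariant matrices on the Poisson space}\label{s4}

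We will repeatedly use the following consequence of \eqref{mecke}.

\medskip\noindent
\textbf{(T)} A measurable property holds for the pair
$(\omega\cup\{x\},x)$, for almost all $(\omega,x)$, if and only if
almost surely it holds for $(\omega,x)$ for all $x\in\omega$.

\medskip\noindent
For translation invariant properties this is also equivalent to the
property holding a.s.\ for $(\omega^0,0)$, where
$\omega^0=\omega\cup\{0\}$. All subspaces considered below are obtained
from countably many measurable vectors by closed spans, orthogonal
complements and spectral decompositions. The corresponding projections
and spectral measures are measurable; cf.\ \cite{CL}.

Recall that translation invariant events have probability $0$ or $1$.
Stationarity and \eqref{mecke} also give the mass transport identity
\begin{equation}\label{mtp}
\E\Bigl[\sum_{y\in\omega^0}h(\omega^0,0,y)\Bigr]
=\E\Bigl[\sum_{y\in\omega^0}h(\omega^0,y,0)\Bigr]
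\end{equation}
for translation invariant $h$, provided $h\ge0$ or the left-hand side
converges absolutely; cf.\ \cite{LP,AL}. The next lemma is a version of
the classical fact that symmetric operators affiliated with a finite von
Neumann algebra are essentially self-adjoint.

\begin{lemma}\label{sa}
Let $M(\omega)=(M_{xy}(\omega))_{x,y\in\omega}$ be Hermitian, measurable
and translation covariant, with
$\E[\sum_y|M_{0y}(\omega^0)|^2]<\infty$. Then $M(\omega)$ is a.s.\
essentially self-adjoint on finitely supported vectors. The domain of
its closure consists of all $u\in\ell^2(\omega)$ such that
$(\sum_yM_{xy}u(y))_{x\in\omega}\in\ell^2(\omega)$.
\end{lemma}

\begin{proof}
The rows of $M$ are a.s.\ square-summable, and the stated domain is that
of $M^*$. Let $Q$ be the orthogonal projection on $\ker(M^*\mp i)$. For
the configuration $\omega^0$ we have
\[
\sum_yM_{0y}Q_{y0}=\pm i\,Q_{00}.
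\]
The sum has a finite absolute expectation by the Cauchy--Schwarz
inequality. Exchanging $0$ and $y$ conjugates each term, so its
expectation is real by \eqref{mtp}. Hence $\E[Q_{00}]=0$, and $Q=0$
a.s.\ by (T).
\end{proof}

The lemma applies to $A$ and to $\cL$. Under (A) it also applies to
$iS$, where $S$ is the real antisymmetric matrix of the system
\eqref{system}, namely
\[
S_{xy}=\partial_1f(x-y),\quad x\ne y,\qquad S_{xx}=0 .
\]

To obtain \eqref{limit}, let $\Lambda_n$ be any bounded Borel sets
containing centered balls whose radii tend to infinity. Then
$M(\omega^0\cap\Lambda_n)\oplus0$ converges to $M(\omega^0)$ on finitely
supported vectors, hence in the strong resolvent sense; cf.\
\cite[Theorem~VIII.25]{RS}. By \eqref{mecke}, the normalized expectation
in \eqref{limit} equals
\[
\frac1{|\Lambda|}\int_\Lambda\E\bigl[\langle\delta_0,
\varphi(M(\omega^0\cap(\Lambda-x)))\delta_0\rangle\bigr]dx,
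\]
and \eqref{limit} follows by dominated convergence.

From now until the end of Section~\ref{s6} we assume (A). Let
$X_\omega=\R^d\setminus\omega$ if $d\ge2$, and $X_\omega=\R$ if $d=1$.
In both cases $X_\omega$ is open and connected. We put
\[
f_x=(f(x-y))_{y\in\omega},\quad x\in\R^d,\qquad\quad
v_x=(\partial_1f(x-y))_{y\in\omega},\quad x\in X_\omega .
\]

\begin{lemma}\label{analytic}
Almost surely, the map $x\mapsto f_x\in\ell^2(\omega)$ is continuous on
$\R^d$ and real analytic on $X_\omega$, where $\partial_1f_x=v_x$.
\end{lemma}

\begin{proof}
We may assume $r<d^{-1/2}$ in \eqref{an}. For $a\in\mathbb Q^d$, the
expectation of
\[
\sum_\beta\frac{r^{|\beta|}}{\beta!}
\Bigl(\sum_{y\in\omega,\ |y-a|>1}|\partial^\beta f(a-y)|^2\Bigr)^{1/2}
\]
is at most $\sqrt\gamma$ times the series \eqref{an}. Hence the Taylor
series at $a$ of $(f(x-y))_{|y-a|>1}$ a.s.\ converges absolutely in
$\ell^2$ on the cube $|x-a|_\infty<r$. By analytic continuation in each
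coordinate $y$, its sum equals that vector on the whole cube. The
remaining coordinates are finite in number, continuous on $\R^d$ and
analytic on $X_\omega$.
\end{proof}

Consider the closed subspace
\[
Z(\omega)=\{u\in\ell^2(\omega):\langle f_x,u\rangle=0
\text{ for all }x\in\R^d\}.
\]
Taking $x\in\omega$ and using Lemma~\ref{sa}, we see that
$Z\subset\ker A$.

\begin{lemma}\label{Z}
Almost surely, every $u\in\ell^2(\omega)$ such that
$\langle v_x,u\rangle=0$ for all $x\in X_\omega$ belongs to $Z$. If
$\hat f\ne0$ a.e., then $Z=\{0\}$ a.s.
\end{lemma}

\begin{proof}
By \eqref{an} and the Sobolev inequality, $f$ tends to zero at infinity.
Fix $a\in\mathbb Q^d$. Almost surely the line $a+\R e_1$ lies in
$X_\omega$, and $\liminf_n\|f_{a+ne_1}\|<\infty$ by Fatou's lemma. A
subsequence of $(f_{a+ne_1})_n$ therefore converges weakly to zero. For
$u$ as in the statement, $\langle f_x,u\rangle$ is constant on this line,
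so $\langle f_a,u\rangle=0$. By continuity $u\in Z$.

Now let $Q$ be the projection on $Z$, and let $n(y)$ be the number of
points of the configuration in $B(y,2)$. For $\omega^0$, the identity
\eqref{mtp} gives
\[
\E\Bigl[\sum_yn(y)|Q_{y0}|^2\Bigr]=\E[n(0)Q_{00}]<\infty .
\]
Hence, almost surely, each column $w=Q\delta_z$, $z\in\omega$, satisfies
$\sum_yn(y)|w(y)|^2<\infty$. Let $\phi$ be continuous and supported in
the unit ball. By the Cauchy--Schwarz inequality,
\[
\Bigl(\sum_y|w(y)\phi(x-y)|\Bigr)^2\le\sum_yn(y)|w(y)|^2|\phi(x-y)|^2 .
\]
Thus $W=\sum_yw(y)\phi(\cdot-y)$ belongs to $L^2(\R^d)$, and Fubini's
theorem gives
\[
(W*f)(x)=\int\phi(t)\langle f_{x-t},w\rangle\,dt=0 .
\]
It follows that $\hat W\hat f=0$, so $W=0$ if $\hat f\ne0$ a.e. Since
$\phi$ is arbitrary, $w=0$.
\end{proof}

\begin{prop}\label{kernel}
Almost surely, $\ker S\subset Z=\ker A$.
\end{prop}

\begin{proof}
Let $(M,g_x)$ denote either $(A,f_x)$ or $(S,v_x)$. By Lemma~\ref{Z} it
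suffices to show that a.s.\ every $w\in\ker M$ satisfies
$\langle g_x,w\rangle=0$ for all $x\in X_\omega$. This event is
translation invariant. Suppose that it has probability zero. Then, by
Lemma~\ref{analytic}, for almost all $(\omega,x)$ there exists
$w\in\ker M(\omega)$ with $\langle g_x,w\rangle\ne0$.

Let $u\in\ker M(\omega\cup\{x\})$, and let $u'$ be its restriction to
$\omega$. By Lemma~\ref{sa}, $u'$ lies in the domain of $M(\omega)$, and
\[
M(\omega)u'=\pm u(x)g_x .
\]
The range of $M(\omega)$ is orthogonal to its kernel, so $u(x)=0$. By
(T), almost surely every vector of $\ker M(\omega)$ vanishes at every
point of $\omega$. This contradicts the existence of $w$.
\end{proof}

\section{Spectral averaging over one point}\label{s5}

We fix a configuration $\omega$ satisfying the conclusions of
Section~\ref{s4}, and write $A=A(\omega)$ and $P(U)=\one_U(A)$. For
$x\notin\omega$, the operator
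\[
A_x:=A(\omega\cup\{x\})=\begin{pmatrix}A&f_x\\ f_x^*&f(0)\end{pmatrix}
\]
is self-adjoint on $\ell^2(\omega)\oplus\mathbb C\delta_x$. Let
$P_x(U)=\one_U(A_x)$. We denote by $\nu_x$ and $H_x$ the spectral
measure and the cyclic subspace of $\delta_x$ for $A_x$, and by $\rho_x$
and $K_x$ those of $f_x$ for $A$. The Stieltjes transforms of $\nu_x$
and $\rho_x$ are denoted by $G_x$ and $m_x$. A direct computation gives
\begin{equation}\label{schur}
G_x(z)=\frac1{f(0)-z-m_x(z)},\qquad
(A_x-z)^{-1}\delta_x=G_x(z)\bigl(\delta_x-(A-z)^{-1}f_x\bigr),
\end{equation}
for $z\notin\R$. Consequently
\begin{equation}\label{cyc}
H_x=K_x\oplus\mathbb C\delta_x,\qquad
A_x=A\ \text{ on }\ H_x^\perp=\ell^2(\omega)\ominus K_x .
\end{equation}

We recall two standard facts about a finite positive measure with
Stieltjes transform $G$; cf.\ \cite{Sim}. It is carried by the set where
$\operatorname{Im}G(\lambda+i0)$ exists in $(0,\infty]$. Its singular
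part is carried by the set where this limit is infinite.

The next lemma is the Birman--Solomyak formula \cite{BS} in our setting,
for which we include a short proof. Consider the real signed measure
\[
\sigma_x(U)=2\langle v_x,P_x(U)\delta_x\rangle,\qquad U\in\mathcal B(\R).
\]

\begin{lemma}\label{average}
Assume that the segment from $a$ to $a'=a+Te_1$ avoids $\omega$, and let
$\xi=\int_0^T\sigma_{a+te_1}dt$. Then $\xi$ has a density bounded by one
in absolute value, and
\begin{equation}\label{log}
\int_\R\frac{\xi(d\lambda)}{\lambda-z}=\log G_a(z)-\log G_{a'}(z),
\qquad\operatorname{Im}z>0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $A$, $f_x$ and $v_x$ are real, we have
$\partial_1m_x(z)=2\langle v_x,(A-z)^{-1}f_x\rangle$. By \eqref{schur},
the Stieltjes transform of $\sigma_x$ is
\[
-2G_x(z)\langle v_x,(A-z)^{-1}f_x\rangle=-\partial_1\log G_x(z).
\]
The total variation of $\sigma_x$ is at most $2\|v_x\|$, so we may
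integrate along the segment, which gives \eqref{log}. As
$\arg G_x(z)\in(0,\pi)$, the imaginary part of \eqref{log} is bounded by
$\pi$. Hence the Poisson integral of $\xi$ is bounded by one.
\end{proof}

Since $\sigma_x$ is signed, Lemma~\ref{average} gives no bound on
$\nu_x$ by itself. The next two lemmas are used to rule out
cancellations.

\begin{lemma}\label{maximal}
For almost every $x$, all spectral measures of $A$ are absolutely
continuous with respect to $\rho_x$ on $\R\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $\rho$ be a finite measure of maximal spectral type for $A$. We
identify $\ell^2(\omega)$ with a subspace of $L^2(\R,\rho;\ell^2)$ on
which $A$ acts as multiplication by $\lambda$. The set $X_\omega$ is
covered by countably many cubes $|x-a|_\infty<s$ on each of which
\[
f_x=\sum_\beta(x-a)^\beta c_\beta,\qquad
\sum_\beta s^{|\beta|}\|c_\beta\|<\infty .
\]
Fix one such cube. For $\rho$-a.e.\ $\lambda$ we have
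$\sum_\beta s^{|\beta|}\|c_\beta(\lambda)\|<\infty$. Thus
$f_x(\lambda)=\sum_\beta(x-a)^\beta c_\beta(\lambda)$ is a version of
$f_x$ which is analytic in $x$.

Let $U$ be the set of $\lambda$ at which all $c_\beta(\lambda)$ vanish.
Then $P(U)f_x=0$ on the cube, hence on $\R^d$ by Lemma~\ref{analytic}.
Therefore $\Ran P(U)\subset Z=\ker A$, and $\rho(U\setminus\{0\})=0$.
For $\rho$-a.e.\ $\lambda\notin U$, analyticity shows that
$f_x(\lambda)\ne0$ for almost every $x$ in the cube. Since
$\rho_x(d\lambda)=\|f_x(\lambda)\|^2\rho(d\lambda)$, the claim follows
from Fubini's theorem.
\end{proof}

Simplicity of the singular spectrum of the Anderson model was proved in
\cite{JL} by varying the diagonal entries. In the next lemma this role
is played by the insertion of a point, combined with the
Aronszajn--Donoghue argument \cite{Don}. We write $H^s(\omega)$ for the
singular subspace of $A(\omega)$ over $\R\setminus\{0\}$.

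\begin{lemma}\label{simple}
Almost surely $H^s(\omega)$ is a cyclic subspace for $A(\omega)$.
Moreover, $H^s(\omega\cup\{x\})\subset H_x$ for almost all $(\omega,x)$.
\end{lemma}

\begin{proof}
Let $\nu_x^s$ be the singular part of $\nu_x$, restricted to
$\R\setminus\{0\}$. At $\nu_x^s$-a.e.\ $\lambda$ we have
$|G_x(\lambda+i\varepsilon)|\to\infty$. By \eqref{schur} this implies
$\operatorname{Im}m_x(\lambda+i0)=0$, so $\nu_x^s\perp\rho_x$. Together
with \eqref{cyc} and Lemma~\ref{maximal}, this shows that for almost all
$(\omega,x)$ the spectral measure of every vector in $H_x^\perp$ is
singular with respect to $\nu_x^s$.

Enumerate $\omega=\{z_1,z_2,\ldots\}$. Let $H_k$ be the cyclic subspace
of $\delta_{z_k}$ for $A$, and let $\nu_k^s$ be the singular part of its
spectral measure on $\R\setminus\{0\}$. By (T), almost surely, for all
$k$ the spectral measures of vectors in $H_k^\perp$ are singular with
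respect to $\nu_k^s$.

Put $\nu^s=\sum_k2^{-k}\nu_k^s$. Choose disjoint Lebesgue null sets
$U_k\subset\R\setminus\{0\}$ whose union carries $\nu^s$, and such that
$\nu^s$ and $\nu_k^s$ are equivalent on $U_k$. If $u\in H_k^\perp$, its
spectral measure on $U_k$ is both absolutely continuous and singular
with respect to $\nu_k^s$, so it vanishes. Hence
$\Ran P(U_k)\subset H_k$, and $P(U_k)\delta_{z_k}$ is cyclic for
$\Ran P(U_k)$. As the $U_k$ are disjoint,
$\sum_k2^{-k}P(U_k)\delta_{z_k}$ is cyclic for
$H^s(\omega)=\bigoplus_k\Ran P(U_k)$.

In a cyclic subspace, every vector of maximal spectral type is cyclic.
Lemma~\ref{maximal} therefore gives $H^s(\omega)\subset K_x$ for almost
every $x$. By \eqref{cyc}, the restriction of $A_x$ to $H_x^\perp$ has
no singular part over $\R\setminus\{0\}$, which is the second claim.
\end{proof}

\begin{prop}\label{force}
For almost every $\omega$ and every Borel set $N\subset\R\setminus\{0\}$
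with $|N|=0$, we have
\[
P_x(N)v_x=0\qquad\text{for almost every }x\in\R^d .
\]
\end{prop}

\begin{proof}
Let $I$ be an interval with rational endpoints. By Lemma~\ref{average},
the integral of $\sigma_x(N\cap I)$ vanishes along every segment
parallel to $e_1$ that avoids $\omega$. Hence, for almost every $x$ and
all such $I$,
\[
2\langle P_x(N)v_x,P_x(I)\delta_x\rangle=\sigma_x(N\cap I)=0 .
\]
This means that $P_x(N)v_x\perp H_x$. On the other hand,
$P_x(N)v_x\in H^s(\omega\cup\{x\})\subset H_x$ by Lemma~\ref{simple}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $N\subset\R\setminus\{0\}$ be a deterministic Lebesgue null set. For
$u\in\ell^2(\omega\cup\{x\})$, the product $\langle v_x,u\rangle$ is the
row of $S(\omega\cup\{x\})$ indexed by $x$, applied to $u$. Hence
Proposition~\ref{force}, (T) and Lemma~\ref{sa} show that
\[
\Ran P(N)\subset\ker S\qquad\text{a.s.}
\]
By Proposition~\ref{kernel} we get $\Ran P(N)\subset\ker A$. Since
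$0\notin N$, this forces $P(N)=0$ a.s., and so $\mu_A(N)=0$. If
$\hat f\ne0$ a.e., then $\ker A=Z=\{0\}$ by Lemma~\ref{Z}, so that
$\mu_A(\{0\})=0$. This proves (i), and (ii) is contained in
Lemma~\ref{simple}.
\end{proof}

\section{Pure point spectrum}\label{s6}

In Proposition~\ref{force} the null set $N$ may depend on $\omega$. This
leads to the following analogue of the Simon--Wolff criterion \cite{SW}.

\begin{prop}\label{sw}
Let $J\subset\R$ be a Borel set. Assume that almost surely, for Lebesgue
almost every $\lambda\in J$,
\begin{equation}\label{range}
f_x\in\Ran(A(\omega)-\lambda)\qquad\text{for all }x\notin\omega .
\end{equation}
Then $A(\omega)$ has a.s.\ no continuous spectral component on $J$.
\end{prop}

\begin{proof}
Let $N=N(\omega)$ be a null set such that \eqref{range} holds on
$J\setminus N$. Take $\lambda\in J\setminus N$ and write
$f_x=(A-\lambda)u$. By the spectral theorem and dominated convergence,
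\[
m_x(\lambda+i\varepsilon)=\langle u,(A-\lambda)u\rangle
+i\varepsilon\|P(\R\setminus\{\lambda\})u\|^2+o(\varepsilon).
\]
By \eqref{schur}, either $G_x(\lambda+i0)$ is real and finite, or
$\varepsilon\operatorname{Im}G_x(\lambda+i\varepsilon)$ has a positive
limit. In the second case $\lambda$ is an atom of $\nu_x$. Hence the
continuous part of $\nu_x$ on $J$ is carried by $N\setminus\{0\}$. In
particular $\nu_x$ has no absolutely continuous part on $J$, and by (T)
the same is a.s.\ true of $A(\omega)$.

By Lemma~\ref{simple}, for almost all $(\omega,x)$ the singular
continuous subspace of $A_x$ over $J$ lies in $H_x$, and therefore in
$\Ran P_x(N\setminus\{0\})$. By Proposition~\ref{force} it is orthogonal
to $v_x$. It follows from (T) that the singular continuous subspace of
$A(\omega)$ over $J$ is a.s.\ contained in $\ker S\subset\ker A$, and so
it is trivial.
\end{proof}

Under the hypotheses of Theorem~\ref{loc}, $\hat f$ is analytic and not
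identically zero, so $\ker A=\{0\}$ a.s. Simplicity of the eigenvalues
then follows from Theorem~\ref{main}(ii), and our main task is to verify
\eqref{range}. On the line we decouple the matrix at long gaps, in the
manner of \cite{How,SS}.

\begin{proof}[Proof of Theorem~\ref{loc}(i)]
The probability that $[2^n,2^{n+1}]$ contains no empty interval of
length $n/(2\gamma)$ is at most
$(1-e^{-n/2})^{\lfloor2^{n+1}\gamma/n\rfloor}$, which is summable. Almost
surely we can therefore choose such a gap in each of the intervals
$\pm[2^n,2^{n+1}]$, $n\ge n_0$. These gaps cut $\omega$ into a central
block $\omega_0$ and blocks $\omega_{\pm n}$, $n\ge n_0$, where
$\omega_{\pm n}$ lies between the gaps of indices $n$ and $n+1$. The
blocks with index at most $j$ in absolute value contain $O(2^j)$ points
in total.

Write $A=A^{\rm bl}+W$, where $A^{\rm bl}=\bigoplus_nA(\omega_n)$, and
let $\Gamma$ be the multiplication by $4^{-|n|}$ on $\omega_n$. Points
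of distinct blocks $\omega_n$ and $\omega_{n'}$ are at distance at least
$j/(2\gamma)$, where $j=\max(|n|,|n'|)$. Since $m\ge5\gamma$,
\[
\|\Gamma^{-1}W\|_{HS}^2\le C(\omega)\sum_{j\ge1}4^j\,16^je^{-5j}<\infty .
\]

The set of $\lambda$ within distance $4^{-|n|}$ of the spectrum of
$A(\omega_n)$ has measure $O(2^{-|n|})$. By the Borel--Cantelli lemma,
$R=(A^{\rm bl}-\lambda)^{-1}\Gamma$ is bounded for almost every
$\lambda$, and then
\[
(A-\lambda)R=\Gamma(I+\Gamma^{-1}WR).
\]
Unless $\lambda$ is one of the countably many eigenvalues of $A$, the
operator $I+\Gamma^{-1}WR$ is injective. It is then invertible by the
Fredholm alternative, so $\Ran\Gamma\subset\Ran(A-\lambda)$. By
exponential decay, $f_x\in\Ran\Gamma$ for every $x$, and
Proposition~\ref{sw} applies with $J=\R$.
\end{proof}

In higher dimensions we use a fixed-energy multiscale analysis; cf.\
\cite{FS,DK}. The set $J$ consists of the energies at which the required
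resonance bounds hold on all scales.

\begin{proof}[Proof of Theorem~\ref{loc}(ii)]
Put
\[
p=8d,\qquad b=(d+p)(q+1),\qquad\theta=2b+d+3,
\]
and let $L_0=\lfloor\gamma^{-1/(d+p)}\rfloor$ and
$L_{k+1}=\lfloor L_k^{3/2}\rfloor$. We take $\gamma$ small, so that
$L_0$ is large in terms of $f$, $d$ and $q$.

For $a\in\Z^d$, let $\chi_a$ be the projection on the points of the cell
$a+[0,1)^d$. Distances in $\Z^d$ are taken in the maximum norm. An
$L$-box is a cube $\Lambda$ made of $L^d$ cells. Given $\lambda$, write
$R_\Lambda=(A(\omega\cap\Lambda)-\lambda)^{-1}$, and call $\Lambda$
regular if
\begin{enumerate}
\item[(a)] each of its cells contains at most $L$ points;
\item[(b)] $R_\Lambda$ exists and $\|R_\Lambda\|\le L^b$;
\item[(c)] $\|\chi_aR_\Lambda\chi_{a'}\|\le L^{-\theta}$ whenever
$|a-a'|\ge L/10$.
\end{enumerate}
Empty boxes are regular.

\emph{Step 1: The set $J$.} Let $J$ be the set of $\lambda$ such that,
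for all $k\ge1$, an $L_k$-box violates (b) with probability at most
$L_k^{-p}/3$. An $L$-box has $\gamma L^d$ eigenvalues on average, so the
integral over $\lambda$ of the probability that it violates (b) is at
most $2\gamma L^{d-b}$. By Markov's inequality,
\[
|\R\setminus J|\le6\gamma\sum_{k\ge1}L_k^{-(d+p)q}\le\gamma^q .
\]

\emph{Step 2: Induction on scales.} We claim that for $\lambda\in J$ an
$L_k$-box is irregular with probability at most $L_k^{-p}$. For $k=0$
this holds because $\gamma L_0^d\le L_0^{-p}$.

Let $L=L_k$ and $L'=L_{k+1}$. Consider an $L'$-box $\Lambda'$ which
satisfies (a) and (b), and which does not contain two disjoint irregular
$L$-boxes. We show that it satisfies (c). By (a), its cells satisfy
\begin{equation}\label{cells}
\|\chi_{c_1}A\chi_{c_2}\|\le CL'e^{-m|c_1-c_2|}.
\end{equation}
Let $|a-a'|\ge L'/10$. After exchanging $a$ and $a'$ if necessary, all
$L$-boxes of $\Lambda'$ within distance $L'/40$ of $a$ are regular. Put
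$g(c)=\|\chi_cR_{\Lambda'}\chi_{a'}\|$. If $c$ is a cell of $\Lambda'$
with $|c-a|\le L'/40$, choose an $L$-box $\Lambda\subset\Lambda'$
containing $c$, such that $c$ is at distance at least $L/3$ from
$\Lambda'\setminus\Lambda$. The resolvent identity reads
\[
\chi_cR_{\Lambda'}\chi_{a'}=-\sum_{c_1\in\Lambda}\
\sum_{c_2\in\Lambda'\setminus\Lambda}
\chi_cR_\Lambda\chi_{c_1}A\chi_{c_2}R_{\Lambda'}\chi_{a'} .
\]
By (b) and \eqref{cells}, the terms with $|c_1-c_2|\ge L/5$ contribute
at most $e^{-mL/6}$ in total. In the other terms we have
$|c-c_1|\ge L/10$ and $|c-c_2|\le2L$. Using (c) for $\Lambda$ and the
bound $CL^{d-\theta}L'\le L^{-1}$, we find
\[
g(c)\le L^{-1}\max_{|c_2-c|\le2L}g(c_2)+e^{-mL/6}.
\]
We iterate this $n=\lceil2(\theta+b)\rceil$ times, starting from $a$,
which is allowed since $2nL\le L'/40$. We obtain
$g(a)\le L^{-n}(L')^b+2e^{-mL/6}\le(L')^{-\theta}$, which is (c).

Since disjoint boxes are independent, $\Lambda'$ is irregular with
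probability at most
\[
\frac{(L')^d}{L'!}+\frac{(L')^{-p}}3+(L')^{2d}L^{-2p}\le(L')^{-p},
\]
and the claim follows.

\emph{Step 3: Verification of \eqref{range}.} Let $\Lambda_k$ be nested
$L_k$-boxes centered within distance one of the origin, and let
$\lambda\in J$. Almost surely $\Lambda_k$ is regular for all large $k$.
On this event, take any $x\notin\omega$ and put
$u_k=R_{\Lambda_k}\one_{\Lambda_k}f_x$. Then
\[
u_{k+1}-u_k=R_{\Lambda_{k+1}}r_k,\qquad
r_k=\one_{\Lambda_{k+1}\setminus\Lambda_k}(f_x-Au_k).
\]
Write again $L=L_k$ and $L'=L_{k+1}$. The cells of $\Lambda_{k+1}$
satisfy \eqref{cells} and $\|\chi_cf_x\|\le C_xL'e^{-m|c|}$, so the
contribution of $f_x$ to $r_k$ is exponentially small in $L$.

The contribution of $Au_k$ is the sum of the terms
$\chi_{c_2}A\chi_{c_1}R_{\Lambda_k}\chi_cf_x$ with $c,c_1\in\Lambda_k$
and $c_2\in\Lambda_{k+1}\setminus\Lambda_k$. Those with $|c|\ge L/10$ or
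$|c_1-c_2|\ge L/10$ have an exponentially small sum. In the others
$|c-c_1|\ge L/10$, so (c) applies. Hence
$\|r_k\|\le C_xL^{d+3-\theta}$, and
$\|u_{k+1}-u_k\|\le C_xL_k^{-b/2}$.

Thus $u_k$ converges in $\ell^2(\omega)$ to a vector $u$ which solves
$(A-\lambda)u=f_x$ row by row. By Lemma~\ref{sa} it belongs to the
domain of $A$. By Fubini's theorem and Proposition~\ref{sw}, the
spectrum on $J$ is a.s.\ pure point.

\emph{Step 4: The set $J$ carries spectrum.} Choose $y\in\R^d$ and
$a=Te_1$, independently of $\gamma$, such that $f(y)^2\ne f(a-y)^2$.
Suppose that $\mu_A(J)=0$. By stationarity, for each $x$ we have
$P_x(J)\delta_x=0$ a.s., and then $\sigma_x$ is carried by
$\R\setminus J$. Since $d\ge2$, the segment from $0$ to $a$ a.s.\ avoids
$\omega$, and Lemma~\ref{average} gives
\begin{equation}\label{small}
|\log G_0(i)-\log G_a(i)|\le|\R\setminus J|\le\gamma^q\qquad\text{a.s.}
\end{equation}

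Given $\varepsilon>0$, with positive probability $\omega$ has a point
$y'$ such that $|y'-y|<\varepsilon$ and
\[
\sum_{z\in\omega\setminus\{y'\}}
\bigl(f(y'-z)^2+f(z)^2+f(a-z)^2\bigr)<\varepsilon .
\]
Indeed, we may condition on $y'$ being the only point in a large ball,
and then apply Markov's inequality. On this event, $m_0(i)$ and $m_a(i)$
differ from
\[
\frac{f(y)^2}{f(0)-i}\qquad\text{and}\qquad\frac{f(a-y)^2}{f(0)-i}
\]
by amounts that tend to zero with $\varepsilon$. By \eqref{schur}, the
left-hand side of \eqref{small} is therefore, with positive probability,
larger than a positive constant that does not depend on $\gamma$. For
small $\gamma$ this is a contradiction.
\end{proof}

\section{Markov matrices}\label{s7}

In this section we assume (M). In contrast with $A$, the matrix $\cL$
decreases when the whole configuration is dilated. We integrate by parts
along the dilation field, as in the vector field method of \cite{Klo}.
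The resulting term is controlled by a spectral shift bound; cf.\
\cite{CHN} for the use of such bounds in Wegner estimates.

\begin{proof}[Proof of Proposition~\ref{wegner}]
We write $\omega$ for $\omega\cap\Lambda$. Let $\Pi_{xy}$ be the
rank-one matrix with quadratic form $|u(x)-u(y)|^2$, and let
$g(x)=-x\cdot\nabla f(x)\ge0$. We have
\[
\cL=\sum_{\{x,y\}\subset\omega}f(x-y)\Pi_{xy},\qquad
\text{and we set}\qquad
\cL'=\sum_{\{x,y\}\subset\omega}g(x-y)\Pi_{xy}.
\]
Let $\psi$ be continuous with $0\le\psi\le\one_U$. Put
$\varphi(t)=\int_0^t\psi(s)\,ds$ and
$F(\omega)=\tr\varphi(\cL(\omega))$. Differentiating with respect to the
positions of the points gives
\begin{equation}\label{virial}
\sum_{x\in\omega}x\cdot\nabla_xF(\omega)=-\tr(\psi(\cL)\cL').
\end{equation}

Let $D_xF=F(\omega\cup\{x\})-F(\omega)$. The matrix
$\cL(\omega\cup\{x\})$ is obtained from $\cL(\omega)\oplus0$ by adding
the positive rank-one matrices $f(x-y)\Pi_{xy}$, $y\in\omega$. Each
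addition increases $\tr\varphi$ by a nonnegative amount. This amount is
at most $2f(x-y)$ because $\varphi'\le1$, and at most $|U|$ by
interlacing of eigenvalues. Since $\varphi(0)=0$,
\begin{equation}\label{shift}
0\le D_xF\le\sum_{y\in\omega}\min\bigl(|U|,2f(x-y)\bigr).
\end{equation}

The function $x\mapsto D_xF$ is Lipschitz, with a constant proportional
to the number of points. Since it is nonnegative, the divergence theorem
on the centered ball $\Lambda$ gives
\[
-\int_\Lambda x\cdot\nabla_xD_xF\,dx\le d\int_\Lambda D_xF\,dx .
\]
Combining this with \eqref{mecke}, \eqref{virial} and \eqref{shift}, and
letting $\psi\uparrow\one_U$, we obtain
\begin{equation}\label{weighted}
\E\bigl[\tr(\one_U(\cL)\cL')\bigr]
\le d\gamma^2|\Lambda|\int_{\R^d}\min\bigl(|U|,2f(x)\bigr)dx .
\end{equation}

Finally, let $n_r$ be the number of pairs of points at distance less
than $r$, so that $\E[n_r]\le\gamma^2|\Lambda||B(0,r)|/2$. The vectors
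of $\Ran\one_U(\cL)$ that take equal values on each such pair form a
subspace of codimension at most $n_r$. On this subspace,
\[
\langle u,\cL'u\rangle\ge\kappa(r)\langle u,\cL u\rangle
\ge\lambda\kappa(r)\|u\|^2 .
\]
Since $\cL'\ge0$, it follows that
\[
\tr(\one_U(\cL)\cL')\ge\lambda\kappa(r)\bigl(\tr\one_U(\cL)-n_r\bigr).
\]
Taking expectations and using \eqref{weighted} gives \eqref{weg}.
\end{proof}

\end{document}
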